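\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The Hopf Schur group]{A short proof that every Brauer class is Hopf Schur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meir's theorem that every Brauer class over a
field $k$ contains a quotient of a finite dimensional Hopf algebra, and a
quotient of a semisimple one if the class is split by a Galois extension
of degree not divisible by $\ch(k)$. One explicit equation defines a
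finite group scheme of order $n^{n+1}$ inside any crossed product of
degree $n$, and its group algebra is the required Hopf algebra. The
argument is the same in all characteristics. It uses no Galois descent,
and it changes neither the cocycle nor the splitting field.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a field $k$. The central simple $k$-algebras which are quotients of
group algebras of finite groups determine the Schur subgroup $S(k)$ of
the Brauer group $Br(k)$ (see \cite{Y}). Twisted group algebras give the
larger projective Schur group $PS(k)$, which can still be a proper
subgroup, as Aljadeff and Sonn showed in \cite{AS}. Aljadeff, Cuadra,
Gelaki and Meir \cite{HS} allowed all finite dimensional Hopf algebras,
and called the resulting subgroup the Hopf Schur group $HS(k)$. Here and
below, a quotient means a quotient as an algebra. They proved that
$HS(k)$ contains $PS(k)$ and the classes of all cyclic algebras, and
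asked whether $HS(k)=Br(k)$. Meir \cite{M1,M2} answered this in the
affirmative. Our purpose is to give a short proof of his result, in the
form in which it is stated in \cite[Theorem 1.1]{M1}.

\begin{theorem}\label{mainth}
Let $A$ be a central simple $k$-algebra. There is a finite dimensional
Hopf algebra $H$ over $k$ with a quotient which is Brauer equivalent to
$A$. If $A$ is split by a Galois extension $L/k$ with
$\ch(k)\nmid[L:k]$, then $H$ can be chosen semisimple.
\end{theorem}

The proof gives a little more: any Galois splitting field of degree $n$
yields an $H$ which is cocommutative and of dimension $n^{n+1}$. As in
\cite{M1}, there is a consequence for representations.

\begin{corollary}
Every finite dimensional central division $k$-algebra $D$ is isomorphic
to $\End_H(V)$ for a simple module $V$ over a finite dimensional Hopf
algebra $H$. If $D$ has a Galois splitting field of degree not divisible
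by $\ch(k)$, then $H$ can be chosen semisimple.
\end{corollary}

\begin{proof}
Theorem \ref{mainth} for $D^{op}$ gives a surjection $H\to M_r(D^{op})$.
Take for $V$ the simple module of $M_r(D^{op})$.
\end{proof}

The proof in \cite{M1} starts with a crossed product, and enlarges the
splitting field until the cocycle can be given values in roots of unity.
It then realizes the new field as a quotient of a form of a function
algebra, builds a semidirect product of Hopf algebras, descends it to
$k$, and maps a direct summand of the result onto the crossed product.
We need none of these steps. Dropping the first one matters in
characteristic $p$. That step is impossible when $p$ divides the order
of the Brauer class, since roots of unity have order prime to $p$, and
otherwise it may introduce a factor $p$ into the degree of the splitting
field. (These comments concern the preprint \cite{M1}. The abstract of
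the journal version \cite{M2} words the hypothesis for semisimplicity
differently.)

We shall instead generate the crossed product by a finite group scheme
of units. This plan is due to Ferrand \cite{F}, who proved that in
characteristic zero every separable algebra is a quotient of the group
algebra of a finite \'etale group scheme. His theorem contains the
characteristic zero case of Theorem \ref{mainth}, but \'etale group
schemes cannot give the general case (Remark \ref{etale}). Nor do we
claim the idea of looking for the group in the normalizer of a torus.
Finite subgroups which meet every component of an algebraic group go
back to Borel and Serre \cite[Lemme 5.11]{BS}; see also \cite{CGR} and
\cite{B}. None of these results is used below. Our point is that in a
crossed product the group can be written down by the single equation
\eqref{def}, and that finiteness, surjectivity and semisimplicity can
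all be read off from this equation, in every characteristic. For a
twisted group algebra, the analogous equation with a scalar unknown
gives the Hopf algebra of \cite[Section 2]{HS}, so our construction
extends that one.

Section \ref{schemes} recalls how a finite group scheme gives a Hopf
algebra. In Section \ref{crossed} we define our group scheme and compute
its coordinate ring, and in Section \ref{main} we deduce Theorem
\ref{mainth}.

\section{Finite group schemes}\label{schemes}

Only the definitions from this theory are needed; see
\cite[Chapter 1]{W}. Tensor products are over $k$, the dual of a vector
space $V$ is $V^*$, and $R$ denotes a commutative $k$-algebra.

An affine scheme $X$ with coordinate ring $\cO(X)$ is the functor
$X(R)=\Hom_{k\text{-alg}}(\cO(X),R)$. A morphism $X\to Y$ is a family of
maps $X(R)\to Y(R)$ natural in $R$, or equivalently an algebra map
$\cO(Y)\to\cO(X)$. Products of schemes correspond to tensor products of
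rings, and finite disjoint unions to direct products of rings. We regard
a finite dimensional vector space $V$ as the scheme
$R\mapsto R\otimes V$, on which the elements of $V^*$ are the linear
functions.

A \emph{finite group scheme} is an affine scheme $\Gamma$ with
$\dim\cO(\Gamma)<\infty$, together with multiplication, unit and
inversion morphisms which satisfy the group axioms. On coordinate rings,
these three morphisms are the coproduct $\Delta$, the counit $\epsilon$
and the antipode of a commutative Hopf algebra $\cO(\Gamma)$. The dual
$\cO(\Gamma)^*$ is then a cocommutative Hopf algebra, the \emph{group
algebra} of $\Gamma$.

\begin{lemma}\label{dual}
Let $A$ be a finite dimensional algebra, let $\Gamma$ be a finite group
scheme, and let $i:\Gamma\to A$ be a morphism which preserves products
and the unit. If the map $i^*:A^*\to\cO(\Gamma)$,
$\lambda\mapsto\lambda\circ i$, is injective, then $A$ is a quotient of
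$\cO(\Gamma)^*$.
\end{lemma}

\begin{proof}
In both $A^*$ and $\cO(\Gamma)$, the coalgebra structure is defined by
the formulas $(\Delta\lambda)(a,b)=\lambda(ab)$ and
$\epsilon(\lambda)=\lambda(1)$, for $R$-points $a$ and $b$. Hence $i^*$
is a coalgebra map. As it is injective, its transpose is a surjective
algebra map.
\end{proof}

\section{A group scheme inside a crossed product}\label{crossed}

Let $L/k$ be a Galois extension of degree $n$ with group $G$, and let
$\alpha:G\times G\to L^\times$ be a normalized $2$-cocycle. The
corresponding crossed product is
$$A=\bigoplus_{g\in G}LU_g,\qquad
xU_g\cdot yU_h=x\,g(y)\,\alpha(g,h)\,U_{gh},\qquad U_1=1.$$
The same formula gives the product in $R\otimes A$, where now
$x,y\in R\otimes L$ and $G$ acts trivially on $R$.

Put $f(g)=\prod_{s\in G}\alpha(g,s)$, so that $f(1)=1$. As in the usual
proof that $n$ annihilates $H^2(G,L^\times)$, we multiply the identities
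$\alpha(g,h)\alpha(gh,s)=\alpha(g,hs)\,g(\alpha(h,s))$ over all $s\in G$
and get
\begin{equation}\label{cob}
\alpha(g,h)^nf(gh)=f(g)\,g(f(h)).
\end{equation}

\begin{definition}
For $g\in G$, let
\begin{equation}\label{def}
\Gamma_g(R)=\{\,xU_g \;:\; x\in R\otimes L,\ \ f(g)x^n=1\,\}
\subseteq R\otimes A.
\end{equation}
In a $k$-basis of $L$ the condition on $x$ is a system of polynomial
equations over $k$, so $\Gamma_g$ is an affine scheme. Let $\Gamma$ be
the disjoint union of the $\Gamma_g$, so that
$\cO(\Gamma)=\prod_g\cO(\Gamma_g)$, and let $i:\Gamma\to A$ be the
inclusion on each $\Gamma_g$.
\end{definition}

\begin{lemma}\label{group}
The multiplication of $A$ makes $\Gamma$ a group scheme, and $i$
preserves products and the unit.
\end{lemma}

\begin{proof}
For any $x,y\in R\otimes L$, write $xU_g\cdot yU_h=zU_{gh}$. By
\eqref{cob},
\begin{equation}\label{mult}
f(gh)z^n=f(g)x^n\cdot g\bigl(f(h)y^n\bigr).
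\end{equation}
Therefore $\Gamma_g(R)\Gamma_h(R)\subseteq\Gamma_{gh}(R)$. Also
$1\in\Gamma_1(R)$. If $xU_g\in\Gamma_g(R)$, then $x$ is invertible, so
$xU_g$ has an inverse of the form $yU_{g^{-1}}$. For this pair
\eqref{mult} reads $1=g(f(g^{-1})y^n)$, so the inverse lies in
$\Gamma_{g^{-1}}(R)$.

These operations are natural in $R$. Since $\Gamma\times\Gamma$ is the
disjoint union of the $\Gamma_g\times\Gamma_h$, they define
multiplication, unit and inversion morphisms for $\Gamma$. The group
axioms can be checked on each piece, where they are identities in
$R\otimes A$.
\end{proof}

Let $K$ be an algebraic closure of $L$.

\begin{lemma}\label{ring}
For each $g\in G$ there is a basis $\{x_s\}_{s\in G}$ of the space of
linear functions $K\otimes(LU_g)^*$ such that
$$K\otimes\cO(\Gamma_g)=
K[x_s: s\in G]\big/\bigl(x_s^n-s(f(g))^{-1}: s\in G\bigr).$$
\end{lemma}

\begin{proof}
Since $L/k$ is Galois, $r\otimes l\mapsto(r\,s(l))_{s\in G}$ is an
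isomorphism of $R$-algebras $R\otimes L\to\prod_{s\in G}R$ for every
commutative $K$-algebra $R$. Let $x_s$ be the $s$-th coordinate of $x$
under this isomorphism. The equation $f(g)x^n=1$ then becomes the system
$s(f(g))\,x_s^n=1$, $s\in G$.
\end{proof}

\section{A proof of Theorem \ref{mainth}}\label{main}

We use two classical facts (see \cite[Chapters 13 and 14]{P}). A central
simple algebra has a finite Galois splitting field, and for any such
field $L$ it is Brauer equivalent to a crossed product for $L/k$. We may
thus take $A$ to be the algebra of Section \ref{crossed}, with $L$ the
given splitting field if one is given. If $n=1$ then $A=k$, and $H=k$
will do. So let $n\geq2$, and put
$$H=\cO(\Gamma)^*.$$

By Lemma \ref{ring}, the monomials $\prod_s x_s^{e_s}$ with
$0\leq e_s<n$ form a basis of $K\otimes\cO(\Gamma_g)$. Together with
Lemma \ref{group}, this shows that $\Gamma$ is a finite group scheme and
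that $H$ is a cocommutative Hopf algebra of dimension $n\cdot n^n$.

Since $n\geq2$, the $x_s$ themselves are among these monomials. So the
restriction map $(LU_g)^*\to\cO(\Gamma_g)$ is injective after tensoring
with $K$, and hence is injective. The direct sum of these maps over
$g\in G$ is $i^*:A^*\to\cO(\Gamma)$. By Lemma \ref{dual}, $A$ is a
quotient of $H$.

Finally, suppose that $\ch(k)\nmid n$. Each of the polynomials
$x_s^n-s(f(g))^{-1}$ then has $n$ distinct roots in $K$. Thus
$K\otimes\cO(\Gamma)$ is the algebra of all $K$-valued functions on the
group $\Gamma(K)$, which has order $n^{n+1}$. Its dual $K\otimes H$ is
the ordinary group algebra of $\Gamma(K)$, and is semisimple by
Maschke's theorem. A nonzero nilpotent ideal of $H$ would extend to one
of $K\otimes H$, so $H$ is semisimple as well. This completes the proof.
\qed

\medskip

We close with two remarks on characteristic $p>0$, which play no part in
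the proof.

\begin{remark}\label{etale}
If $p$ divides the order of $[A]$ in $Br(k)$, then no \'etale group
scheme can take the place of $\Gamma$. Indeed, over a separable closure
$k_s$ it would give a finite Galois stable group which spans
$k_s\otimes A\cong M_d(k_s)$. Since $\Fbar$ is a splitting field for this
group, we may choose the isomorphism so that the $\Fbar$-span of the
group is $M_d(\Fbar)$. This subring is then Galois stable. By the
Skolem--Noether theorem, the Galois action differs from the entrywise
one by conjugation with matrices in $GL_d(\Fbar)$. So $[A]$ is
represented by a continuous $2$-cocycle with values in $\Fbar^\times$,
and its order is prime to $p$.
\end{remark}

\begin{remark}
If semisimplicity is not required, there is an even quicker argument in
characteristic $p$. Any finite dimensional algebra $A$ is a restricted
Lie algebra under the commutator and the $p$-th power. Its restricted
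enveloping algebra $u(A)$ has dimension $p^{\dim A}$ (see
\cite[Section V.7]{J}), and is a Hopf algebra in which the elements of
$A$ are primitive. By the universal property, the identity of $A$
extends to a surjective algebra map $u(A)\to A$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HS} E. Aljadeff, J. Cuadra, S. Gelaki and E. Meir,
\emph{On the Hopf-Schur group of a field},
J. Algebra \textbf{319} (2008), 5165--5177; arXiv:0708.1943.

\bibitem{AS} E. Aljadeff and J. Sonn,
\emph{On the projective Schur group of a field},
J. Algebra \textbf{178} (1995), 530--540.

\bibitem{BS} A. Borel and J.-P. Serre,
\emph{Th\'eor\`emes de finitude en cohomologie galoisienne},
Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem{B} M. Brion,
\emph{On extensions of algebraic groups with finite quotient},
Pacific J. Math. \textbf{279} (2015), 135--153; arXiv:1503.06564.

\bibitem{CGR} V. Chernousov, P. Gille and Z. Reichstein,
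\emph{Reduction of structure for torsors over semilocal rings},
Manuscripta Math. \textbf{126} (2008), 465--480; arXiv:0710.2064.

\bibitem{F} D. Ferrand,
\emph{On the algebra of some group schemes},
Algebra Number Theory \textbf{2} (2008), 435--466.

\bibitem{J} N. Jacobson, \emph{Lie Algebras}, Interscience, 1962.

\bibitem{M1} E. Meir,
\emph{Every central simple algebra is Hopf Schur},
preprint dated December 31, 2009; arXiv:1001.0157.

\bibitem{M2} E. Meir,
\emph{Every central simple algebra is Brauer equivalent to a Hopf Schur
algebra}, Illinois J. Math. \textbf{56} (2012), 423--432.

\bibitem{P} R. S. Pierce, \emph{Associative Algebras},
Graduate Texts in Mathematics \textbf{88}, Springer, 1982.

\bibitem{W} W. C. Waterhouse, \emph{Introduction to Affine Group Schemes},
Graduate Texts in Mathematics \textbf{66}, Springer, 1979.

\bibitem{Y} T. Yamada, \emph{The Schur Subgroup of the Brauer Group},
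Lecture Notes in Mathematics \textbf{397}, Springer, 1974.

\end{thebibliography}

\end{document}
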